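\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tree}{\textsc{Tree}}

\title{A Simple $2\mathrm{e}$-Approximation Algorithm\\
for the Expanding Search Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the expanding search problem, a tree is grown from the root of a graph one
edge at a time, and each edge takes as long to add as its length. The goal is
to reach the vertices so that the weighted sum of their waiting times is
smallest. Griesbach, Hommelsheim, Klimm, and Schewior obtained a
$(2\mathrm{e}+\eps)$-approximation by combining Garg's $k$-MST algorithm with a
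chain of reductions that removes the weights.

We give a short, self-contained proof of this result that also removes
the~$\eps$. The algorithm computes a sequence of prize-collecting Steiner trees
from last to first, and the length of each tree sets the penalties for the tree
before it. The analysis consists of a telescoping sum and a geometric series.
\end{abstract}

\section{Introduction}

After a storm or an earthquake, a repair crew has to reconnect a number of
villages to a supply depot. Reopening a road is slow, whereas driving along an
open road takes almost no time. The crew wants to order its work so that the
average inhabitant is reconnected as early as possible.

Averbakh and Pereira~\cite{AP} describe such tasks by a rooted graph in which
edge lengths are repair times and vertex weights are populations. A solution
grows a tree from the root, and its cost is the weighted sum of the times at
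which the vertices join the tree. This is the \emph{expanding search problem},
in the terminology of Alpern and Lidbetter~\cite{AL}. Its older relative is the
\emph{pathwise search problem}, or minimum latency problem, in which every
traversal of an edge has to be paid for.

\subsection{Our Contribution}

The main result of Griesbach, Hommelsheim, Klimm, and
Schewior~\cite[Theorem~4.1]{GHKS} is a polynomial-time
$(2\mathrm{e}+\eps)$-approximation algorithm for arbitrary vertex weights and
every $\eps>0$. For unit weights, they compute approximate $k$-minimum spanning
trees ($k$-MSTs) with the algorithm of Garg~\cite{Garg} and select some of them
by a shortest path in an auxiliary graph. They extend this to weights in
$\{0,1\}$ by copying vertices. General weights are then handled by adapting a
decomposition of Sitters~\cite{Sitters} into instances with bounded time
horizon, and by rounding the weights in each of these.

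We prove directly that there is a deterministic $2\mathrm{e}$-approximation
algorithm for arbitrary weights (Theorem~\ref{thm:main}). This implies their
result, including the guarantee of $2\mathrm{e}$ for unit and binary weights,
and the proof uses none of the steps above. Its only subroutine is the
prize-collecting Steiner tree algorithm of Goemans and Williamson~\cite{GW},
for which we include a proof. The approximation scheme for Euclidean graphs and
the hardness result of~\cite{GHKS} are separate theorems that we do not revisit.

The idea is to plan the search backward. Suppose that we have already fixed a
tree~$T'$ and want to insert a tree~$T$ just before it, at a time when about $y$
units of weight are still waiting. Then $T$ delays $y$ units of weight by its
own length, and each unit that it misses is further delayed by the length
of~$T'$. We should therefore minimize
\[
  y\cdot(\text{length of }T)
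  +(\text{length of }T')\cdot(\text{weight missed by }T).
\]
This is a prize-collecting Steiner tree problem whose penalties are known. We
solve it approximately for geometrically increasing values of~$y$. These values
need not agree with the weight that is actually waiting, because the
discrepancies cancel when the guarantees for the trees are added up.

\subsection{Further Related Work}

Expanding search is $\mathsf{NP}$-hard~\cite{AP} and can be solved exactly on
trees~\cite{AL}. The first constant guarantee is the $8$-approximation of
Hermans, Leus, and Matuschke~\cite{HLM}, who greedily add trees of high density.
They find these trees by a parametric search with the Goemans--Williamson
algorithm, and they use the gap between its factor and~$2$ to absorb a
discretization error. We use this gap in the same way.

Concatenating trees on geometric scales goes back to the work of Blum et
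al.~\cite{Blum} on pathwise search. Averaging over a shift of the scales is an
idea of Goemans and Kleinberg~\cite{GK}, which also produces the
factor~$\mathrm{e}$ in~\cite{GHKS}. We apply it to the waiting weight instead of
the tree lengths.

Closest to our approach is the work of Archer, Levin, and
Williamson~\cite{ALW}, who showed that prize-collecting trees can replace
$k$-MSTs in pathwise search; see also Chaudhuri et al.~\cite{CGRT}. Griesbach,
Hommelsheim, and Klimm~\cite{GHK} recently followed this route for a model that
includes expanding search with unit weights, where they again obtain the
factor~$2\mathrm{e}$. These algorithms search for penalties that give trees of
prescribed sizes, interpolate the missing sizes by ``phantom'' trees, and
compute a shortest path that avoids the phantoms. The backward choice of
penalties makes all three steps unnecessary. To our knowledge, this choice and
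its telescoping analysis are new.

We claim no novelty for the subroutine (Lemma~\ref{lem:tree}). Our proof of it is
the argument of~\cite{GW} in recursive, local-ratio form. Recursions of this
kind for prize-collecting problems appear in the work of Gutner~\cite{Gutner}
and of Dezfuli et al.~\cite{DFPS}.

\section{Preliminaries}

An instance consists of a connected undirected graph $G=(V,E)$ on $n$ vertices,
a root $r\in V$, lengths $\ell_e\in\N$, and weights $w_v\in\N$. Numbers are
encoded in binary and may be zero. We put $W=\sum_{v\in V}w_v$ and assume
$W\ge1$. A \emph{rooted tree} is a subtree of~$G$ that contains~$r$, possibly as
its only vertex. We write $\ell(T)$ for the total length of such a tree~$T$, and
\[
  \bar w(T)=\sum_{v\notin V(T)}w_v
\]
for the weight that it misses. For vertex penalties~$\pi$, we define
$\bar\pi(T)$ in the same way.

At the start, only $r$ is explored. An \emph{expanding search pattern} is a
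sequence of edges $\sigma=(e_1,\dots,e_m)$, each leading from an explored vertex
to a new one, that explores all vertices of positive weight. The \emph{latency}
$L_v(\sigma)$ is the length of the shortest prefix that explores~$v$. We seek to
minimize the \emph{total latency} $L(\sigma)=\sum_{v:\,w_v>0}w_vL_v(\sigma)$.
Let $u_j$ be the weight that is unexplored just before $e_j$ is added. The edge
$e_j$ delays exactly this weight, so
\begin{equation}\label{eq:edges}
  L(\sigma)=\sum_{j=1}^m u_j\,\ell_{e_j}\ .
\end{equation}

Rooted trees $T_k,T_{k-1},\dots,T_0$ with $\bar w(T_0)=0$ can be
\emph{concatenated} to a pattern~$\sigma$. We take the trees in this order, scan
the edges of each in depth-first order from~$r$, and append those that lead to
an unexplored vertex. Once $T_i$ has been scanned, the unexplored weight is at
most $\bar w(T_i)$. Hence \eqref{eq:edges} gives
\begin{equation}\label{eq:concat}
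  L(\sigma)\le W\ell(T_k)+\sum_{i=1}^k\bar w(T_i)\,\ell(T_{i-1})\ .
\end{equation}

\section{The Weighted Case}

This section contains the proof of our result.

\begin{theorem}\label{thm:main}
The expanding search problem with arbitrary weights $w_v\in\N$ admits a
deterministic polynomial-time $2\mathrm{e}$-approximation algorithm.
\end{theorem}

We first provide the subroutine. We then use it to build one pattern for each
value of a start parameter, and finally average over this parameter. Throughout,
let $\alpha=2-1/n$.

\subsection{Computing a Prize-Collecting Tree}

The important feature of the following guarantee is that the factor~$\alpha$
applies only to the lengths and not to the penalties.

\begin{lemma}[Goemans and Williamson~\cite{GW}]\label{lem:tree}
Given rational penalties $\pi_v\ge0$, one can compute in polynomial time a
rooted tree $T=\Tree(\pi)$ such that
\begin{equation}\label{eq:tree}
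  \ell(T)+\bar\pi(T)\le\alpha\,\ell(S)+\bar\pi(S)
  \qquad\text{for every rooted tree }S.
\end{equation}
\end{lemma}

\begin{proof}
We keep $\alpha$ fixed and give a recursive algorithm for multigraphs with at
most $n$ vertices and nonnegative rational lengths. Let
$A=\{v\ne r:\pi_v>0\}$. If $A$ is empty, we return the root alone, and the
left-hand side of~\eqref{eq:tree} is zero. Otherwise, there are two cases.

\medskip\noindent
\emph{First case: some edge $e$ has length zero.}
Contract $e$ and delete loops. The merged vertex receives the sum of the two
penalties, and it is the root if $r\in e$. Recurse and undo the contraction,
adding $e$ to the tree if the tree contains the merged vertex. This preserves
its length and its missed penalty. Moreover, the image of any rooted tree~$S$
under the contraction is spanned by a rooted tree whose length and missed
penalty are at most those of~$S$. Thus \eqref{eq:tree} carries over.

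\medskip\noindent
\emph{Second case: all lengths are positive.}
Set $\ell'_e=\ell_e-\delta\,|e\cap A|$ for all edges~$e$, set
$\pi'_v=\pi_v-\alpha\delta$ for $v\in A$, and leave the other penalties
unchanged. Here $\delta>0$ is the largest number for which $\ell'$ and $\pi'$
are nonnegative. Recurse on $(\ell',\pi')$, and repeatedly delete leaves outside
$A\cup\{r\}$ from the result. These have penalty zero, so the remaining tree~$T$
still satisfies~\eqref{eq:tree} for $(\ell',\pi')$.

Returning from $(\ell',\pi')$ to $(\ell,\pi)$ increases the right-hand side
of~\eqref{eq:tree} by at least $\alpha\delta|A|$, since each vertex of~$A$ is
either missed by~$S$ or incident to an edge of~$S$. The left-hand side
increases by
\[
  \delta\sum_{v\in A\cap V(T)}\deg_T(v)+\alpha\delta\,|A\setminus V(T)|\ .
\]
It thus suffices to show that the degree sum is at most $\alpha a$, where
$a=|A\cap V(T)|$. This is clear if $T$ has no edges. Otherwise, the root has
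degree at least~$1$, and all vertices of $T$ outside $A\cup\{r\}$ have degree at
least~$2$. As $\sum_{v\in V(T)}(\deg_T(v)-2)=-2$, the degree sum is at most
$2a-1\le\alpha a$.

\medskip
The quantity $|V|+|A|$ never increases. The first case decreases it, and the
second case either decreases it or is followed by the first. So there are $O(n)$
recursive calls. Each multiplies a common denominator of the data by at most
$2n(2n-1)$, and no value exceeds the sum of the input values. The running time
is therefore polynomial.
\end{proof}

\subsection{Building the Pattern Backward}

Let $N$ be a positive integer to be chosen later, and put
\[
  q=1+1/N,\qquad \gamma=q^N\in[2,\mathrm{e}),\qquad k=\lceil\log_2W\rceil\ .
\]
For a rational \emph{start value} $y\in[1,\gamma)$, write $y_i=\gamma^iy$. Note
that $y_{-1}<1$ and $y_k\ge W$. We construct a pattern~$\sigma_y$ in three
steps.
\begin{enumerate}[label=\arabic*),leftmargin=*]
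  \item Compute $T_0=\Tree(Mw)$, where $M=1+2\sum_{e\in E}\ell_e$.
  \item For $i=1,\dots,k$, compute
        $\displaystyle T_i=\Tree\Bigl(\frac{\ell(T_{i-1})}{y_i}\,w\Bigr)$.
  \item Let $\sigma_y$ be the concatenation of $T_k,T_{k-1},\dots,T_0$.
\end{enumerate}

For the analysis, fix an optimal pattern $\sigma^*=(e_1,\dots,e_m)$ with total
latency~$L^*$, and let $u_1\ge\dots\ge u_m$ be its unexplored weights as
in~\eqref{eq:edges}. For $z>0$, the edges $e_j$ with $u_j>z$ are a prefix
of~$\sigma^*$. Together with~$r$, they form a rooted tree~$S_z$ with
\begin{equation}\label{eq:prefix}
  \bar w(S_z)\le z
  \qquad\text{and}\qquad
  \ell(S_z)=\sum_{j:\,u_j>z}\ell_{e_j}\ .
\end{equation}
The next lemma compares $\sigma_y$ with these prefixes.

\begin{lemma}\label{lem:telescope}
The pattern $\sigma_y$ explores all vertices of positive weight, and
\[
  L(\sigma_y)\le\alpha\gamma\sum_{i=-1}^{k-1}y_i\,\ell(S_{y_i})\ .
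\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:tree} to each $T_i$ with $S=S_{y_{i-1}}$. The weights
are integers and $y_{-1}<1$, so $S_{y_{-1}}$ misses no weight. For $i=0$, we
thus get $\ell(T_0)+M\bar w(T_0)\le\alpha\,\ell(S_{y_{-1}})<M$. This shows that
$\bar w(T_0)=0$, which is the first claim, and that
\[
  y_0\,\ell(T_0)\le\alpha y_0\,\ell(S_{y_{-1}})\ .
\]
For $i\ge1$, we multiply~\eqref{eq:tree} by~$y_i$ and use
$\bar w(S_{y_{i-1}})\le y_{i-1}$ to get
\[
  y_i\,\ell(T_i)+\bar w(T_i)\,\ell(T_{i-1})
  \le\alpha y_i\,\ell(S_{y_{i-1}})+y_{i-1}\,\ell(T_{i-1})\ .
\]
When we add these $k+1$ inequalities, the terms $y_i\,\ell(T_i)$ with $i<k$
cancel, leaving
\[
  y_k\,\ell(T_k)+\sum_{i=1}^k\bar w(T_i)\,\ell(T_{i-1})
  \le\alpha\sum_{i=0}^k y_i\,\ell(S_{y_{i-1}})\ .
\]
Since $y_k\ge W$, the left-hand side is at least $L(\sigma_y)$
by~\eqref{eq:concat}. Substituting $y_i=\gamma y_{i-1}$ on the right gives the
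second claim.
\end{proof}

\subsection{Choosing the Start Value}

The algorithm computes $\sigma_y$ for the $N$ start values
$y=1,q,\dots,q^{N-1}$ and returns a pattern $\sigma_{\textsc{Alg}}$ of smallest
total latency among them.

\begin{lemma}\label{lem:average}
We have $L(\sigma_{\textsc{Alg}})\le\alpha\gamma q\,L^*$.
\end{lemma}

\begin{proof}
For $y=q^s$, we have $y_i=q^{s+iN}$. As $s$ ranges over $0,\dots,N-1$ and $i$
over the integers, no power of~$q$ occurs twice. Summing the bound of
Lemma~\ref{lem:telescope} over all start values and
using~\eqref{eq:prefix}, we find
\[
  N\cdot L(\sigma_{\textsc{Alg}})
  \le\alpha\gamma\sum_{t\in\Z}q^t\,\ell(S_{q^t})
  =\alpha\gamma\sum_{j=1}^m\ell_{e_j}\sum_{t\in\Z:\,q^t<u_j}q^t\ .
\]
The inner geometric series is at most $u_j/(1-1/q)=Nq\,u_j$.
By~\eqref{eq:edges}, the right-hand side is therefore at most
$N\alpha\gamma q\,L^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
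Choose $N=2n-1$. Then $\alpha q=\frac{2n-1}{n}\cdot\frac{2n}{2n-1}=2$, and
Lemma~\ref{lem:average} yields
\[
  L(\sigma_{\textsc{Alg}})\le2\gamma L^*\le2\mathrm{e}\,L^*\ .
\]
The algorithm makes $N(k+1)$ calls to \Tree. In these calls, each $\ell(T_i)$ is
an integer below~$M$, and each $y_i$ is a power of~$q$ with exponent between $0$
and $N(k+1)$. All penalties thus have polynomial encoding length, so the
algorithm runs in polynomial time.
\end{proof}

\begin{remark}
For $\eps\in(0,1]$, the choice $N=\lceil6/\eps\rceil$ gives
$\alpha\gamma q\le2\mathrm{e}(1+1/N)\le2\mathrm{e}+\eps$. The guarantee
of~\cite{GHKS} is thus attained with $O(\eps^{-1}\log(2W))$ calls to \Tree.
\end{remark}

\end{document}
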